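\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\val}{val}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\title{Wandering branch points of maximal valence}
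\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F10, 37F20, 37F25}

\begin{document}

\begin{abstract}
We study branch points of connected polynomial Julia sets that are neither preperiodic nor precritical. Thurston showed that there are none in degree $2$, and Blokh and Oversteegen found the first ones in degree $3$. In degree $d$, such a point is the landing point of at most $d$ rays (Kiwi), and the valences $N_a$ of distinct grand orbits satisfy $\sum(N_a-2)\le d-2$ (Blokh--Levin). We prove that these bounds are attained in every degree, by every list of valences that they allow.

We then determine all possible combinations of wandering branch points and non-repelling cycles: for connected Julia sets, the extended Fatou--Shishikura inequality of Blokh, Childers, Levin, Oversteegen and Schleicher is the only restriction.

The construction takes place on the circle of external angles. It is transferred to the dynamical plane by the principle that fibers are trivial in the absence of renormalization.
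\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Branch points, wandering, and the count of critical points}

A locally connected polynomial Julia set is a quotient of the circle of external angles, and its branch points correspond to polygons inscribed in that circle. A cornerstone of the quadratic theory is Thurston's No Wandering Triangle Theorem \cite{Th}: every branch point is preperiodic or precritical. Thurston asked what happens in higher degrees.

Let $f$ be a polynomial of degree $d$ with connected Julia set. The \emph{valence} $\val(z)$ of a point $z\in J(f)$ is the number of external rays that land at $z$. We call $z$ a \emph{wandering branch point} if $\val(z)\ge3$ and the orbit of $z$ is infinite and contains no critical point. The valence is then constant along the orbit.

The following upper bounds are known. Kiwi \cite{KiW} proved that $\val(z)\le d$. Blokh and Levin \cite{BL} proved that wandering branch points $z_1,\dots,z_m$ in distinct grand orbits satisfy
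\begin{equation}\label{Eq:BL}
\sum_{a=1}^m\bigl(\val(z_a)-2\bigr)\le d-2 .
\end{equation}
Blokh, Childers, Levin, Oversteegen and Schleicher \cite{BCLOS} showed that wandering branch points compete with non-repelling cycles for the $d-1$ critical points. Their \emph{extended Fatou--Shishikura inequality} implies that if $m\ge1$ and $f$ has $n$ non-repelling cycles in $\C$, then
\begin{equation}\label{Eq:FS}
n+1+\sum_{a=1}^m\bigl(\val(z_a)-2\bigr)\le d-1 .
\end{equation}

Much less is known about existence. The examples of Blokh and Oversteegen \cite{BO1,BO2} are cubic, and so they have a single wandering orbit, of valence $3$. Embedding several of them into one polynomial yields only triangles, at the price of two critical points each, which is about half of what \eqref{Eq:BL} allows. This leaves the question whether the bounds are sharp for $d\ge4$, and already whether a quadrilateral can wander. We answer it completely.

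\subsection{Statement of results}

We call a polynomial $g$ \emph{non-renormalizable} if no iterate of $g$ has a polynomial-like restriction of degree at least $2$ whose filled Julia set is connected and different from $K(g)$.

\begin{MainTheorem}[Maximal wandering]\label{Thm:A}
Let $d\ge3$, and let $N_1,\dots,N_m\ge3$ be integers with $\sum_a(N_a-2)=d-2$. Then there is a polynomial $g$ of degree $d$ with the following properties:
\begin{enumerate}
\item $g$ is non-renormalizable, all its cycles are repelling, and $J(g)$ is a dendrite;
\item $g$ has wandering branch points $z_1,\dots,z_m$ in distinct grand orbits with $\val(z_a)=N_a$;
\item every $z_a$ has a dense orbit in $J(g)$, and every wandering branch point of $g$ lies in the grand orbit of some $z_a$.
\end{enumerate}
\end{MainTheorem}

The two extreme cases are $m=1$ and $m=d-2$.

\begin{corollary}[The bounds of Kiwi and of Blokh--Levin are sharp]
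In every degree $d\ge3$ there is a polynomial with a wandering branch point of valence $d$, and there is a polynomial with $d-2$ distinct grand orbits of wandering branch points. \qed
\end{corollary}

Our second result includes non-repelling cycles. Since these may be Cremer cycles, the Julia sets in it need not be locally connected.

\begin{MainTheorem}[Sharpness of the extended Fatou--Shishikura inequality]\label{Thm:B}
Let $d\ge 3$, $n\ge0$, $m\ge1$ and $N_1,\dots,N_m\ge3$ be integers, and let $\lambda_1,\dots,\lambda_n$ be points of the closed unit disk. The following are equivalent:
\begin{enumerate}
\item some polynomial of degree $d$ with connected Julia set has $n$ distinct cycles in $\C$ with multipliers $\lambda_1,\dots,\lambda_n$, as well as wandering branch points of valences $N_1,\dots,N_m$ in distinct grand orbits;
\item $n+1+\sum_a(N_a-2)\le d-1$.
\end{enumerate}
\end{MainTheorem}

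\begin{remark}
The inequality in \cite{BCLOS} has one more term, which counts repelling cycles at which no periodic ray lands. This term vanishes for connected Julia sets. We do not treat disconnected Julia sets.
\end{remark}

\subsection{Rigidity as a tool for constructions}

Our use of rigidity is related to the work of Drach and Schleicher \cite{DS}, who showed for Newton maps and complex box mappings that symbolic dynamics determines a point unless an embedded polynomial Julia set interferes. Both sides of this alternative have counterparts here. For Theorem~\ref{Thm:A} we construct only symbolic data, and we make the critical orbits dense. This leaves no room for an embedded Julia set, so all fibers are trivial and our polygons become points. For polynomials, the triviality of fibers that we need is due to Kozlovski and van Strien \cite{KvS}. For Theorem~\ref{Thm:B} we embed the resulting dendrite on purpose, next to $n$ quadratic Julia sets.

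The new ingredient is the symbolic construction in Sections~\ref{Sec:Polygons} and~\ref{Sec:Wandering}. We start with polygons that collapse, one side after another, on critical chords. An explicit affine deformation postpones the collapse of \emph{one} side for an arbitrarily long time and keeps all the other collapses exact. Different polygons can share one critical chord, and this is what gives equality in \eqref{Eq:BL}.

\bigskip\noindent
\emph{Earlier work on wandering branch points}.
The idea of obtaining a wandering triangle as a limit of precritical ones goes back to Blokh and Oversteegen \cite{BO1,BO2}. Blokh, Curry and Oversteegen \cite{BCO} showed that the corresponding cubic critical portraits are dense, and they constructed wandering triangles with dense orbits. Buff, Canela and Roesch \cite{BCR} gave a holomorphic proof of existence, using cubic polynomials for which one critical point maps to the other; for $d=3$ our scheme is a combinatorial relative of theirs. Childers \cite{Ch} proved that a wandering $N$-gon requires $N-1$ recurrent critical chords. All the constructions just mentioned are cubic. We know of no earlier wandering branch point of valence at least $4$, and of no earlier example with equality in \eqref{Eq:BL} for $d\ge4$.

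\bigskip
\textbf{Notation.} We write $\T=\R/\Z$ and $\sigma(t)=dt$, and we use the same symbol for a real number and for its class in $\T$. An angle $t$ is \emph{$d$-adic} if $\sigma^q(t)=0$ for some $q\ge0$; the least such $q$ is its \emph{order}. The Julia set and the filled Julia set of $f$ are $J(f)$ and $K(f)$, and $R_t$ is the external ray of angle $t$. Periodic points count as preperiodic.

\section{On critical portraits and collapsing polygons}\label{Sec:Polygons}

Throughout Sections~\ref{Sec:Polygons}--\ref{Sec:ProofA} we fix $d$ and $N_1,\dots,N_m$ as in Theorem~\ref{Thm:A}.

\subsection{An open set of critical portraits}

Let $\Omega$ be the set of all $\theta=(\theta_1,\dots,\theta_{d-1})\in\R^{d-1}$ such that
\[
\theta_1<0,\qquad \theta_k+\tfrac1d<\theta_{k+1}\quad(1\le k\le d-2),\qquad \theta_{d-1}+\tfrac1d<1+d\theta_1 .
\]
This set is open, and it contains the point $\theta_k=-\eps+(k-1)(\frac1d+\eps)$ for small $\eps>0$. For $\theta\in\Omega$ put
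\[
A_k:=[\theta_k,\theta_k+\tfrac1d],\qquad H:=[\theta_1,\theta_{d-1}+\tfrac1d].
\]
The interval $H$ has length less than $1$, so the $A_k$ are pairwise disjoint closed arcs in $\T$. The pair $\{\theta_k,\theta_k+\frac1d\}$ is the $k$-th \emph{chord}, and its two elements are called \emph{endpoints}. The $d-1$ chords form a critical portrait.

The \emph{cells} are the $d$ open sets $\inter A_1,\dots,\inter A_{d-1}$ and $C:=\T\sm\bigcup_kA_k$. Every angle that is not an endpoint lies in exactly one cell. The map $\sigma$ is injective on each cell; for $C$ this holds because every angle has a preimage in each of the $d-1$ arcs $A_k$, and only $d$ preimages in total.

The first and last inequalities defining $\Omega$ say that $d^{-1}H\subset\inter A_1$. Since $A_1\subset H$, it follows that
\begin{equation}\label{Eq:Safe}
0\in\inter A_1\qquad\text{and}\qquad d^{-s}H\subset\inter A_1\quad\text{for all }s\ge1 .
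\end{equation}
Thus every $A_k$ can be pulled back towards the fixed angle $0$ without meeting an endpoint.

\subsection{Configurations and schedules}

The $a$-th \emph{polygon} is a tuple of distinct angles $x^a_1,\dots,x^a_{N_a}$, its \emph{vertices}. For $1\le j\le N_a-1$, its $j$-th \emph{side} is the pair $(x^a_j,x^a_{j+1})$. A \emph{configuration} $(\theta,x)$ consists of a point $\theta\in\Omega$ and $m$ such polygons. The configurations form a manifold $\X$.

We assign a chord $\kappa_a(j)$ to each side, once and for all. The last side of every polygon gets the same chord, $\kappa_a(N_a-1):=d-1$, which we call \emph{shared}. There are $\sum_a(N_a-2)=d-2$ other sides, and we match them bijectively with the chords $1,\dots,d-2$.

A \emph{schedule} specifies, for each $a$, distinct non-negative integers $t^a_1,\dots,t^a_{N_a-1}$, the \emph{collapse times} of the sides. Put $n_a:=1+\max_jt^a_j$. Two vertices $x^a_i,x^a_{i'}$ with $i\le i'$ are \emph{joined at time $t$} if $t^a_j<t$ for all $j$ with $i\le j<i'$. In particular, every vertex is joined to itself.

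\begin{definition}[Collapsing configuration]\label{Def:Collapse}
A configuration \emph{collapses} with a given schedule if the following holds for every $a$:
\begin{enumerate}
\item[(C1)] at each time $t=t^a_j$ we have $\sigma^t(x^a_j)=\theta_{\kappa_a(j)}$ and $\sigma^t(x^a_{j+1})=\theta_{\kappa_a(j)}+\frac1d$;
\item[(C2)] at each time $t=t^a_j$ we have $\sigma^t(x^a_i)\in C$ for every vertex $x^a_i$ that is joined neither to $x^a_j$ nor to $x^a_{j+1}$;
\item[(C3)] at every other time $t$ with $0\le t<n_a$, all the points $\sigma^t(x^a_i)$ lie in one cell.
\end{enumerate}
\end{definition}

Conditions (C2) and (C3) are open. By (C1), vertices that are joined at time $t$ have the same image under $\sigma^t$. Hence $\sigma^{n_a}$ sends all vertices of the $a$-th polygon to one angle $y_a$, its \emph{terminal point}.

The $a$-th polygon is \emph{docked} if its largest collapse time is $t^a_{N_a-1}$. In that case $y_a=\sigma(\theta_{d-1})$. A collapsing configuration, together with its schedule, is \emph{$a$-adapted} if all polygons except possibly the $a$-th are docked. It is \emph{docked} if all its polygons are.

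\begin{lemma}[All orbits pass through the terminal point]\label{Lem:Terminal}
In an $a$-adapted configuration, the orbit of every vertex and of every angle $\sigma(\theta_k)$ contains $y_a$. If $y_a$ is $d$-adic, then the orbit of $y_a$ contains no endpoint.
\end{lemma}

\begin{proof}
If $k=\kappa_b(j)$, then $\sigma(\theta_k)=\sigma^{t^b_j+1}(x^b_j)$ and $t^b_j+1\le n_b$, so the orbit of $\sigma(\theta_k)$ contains $y_b$. For $b\ne a$ we have $y_b=\sigma(\theta_{d-1})$, and the orbit of this angle contains $y_a$ because $d-1=\kappa_a(N_a-1)$. This proves the first claim.

If the orbit of $y_a$ contains an endpoint, then $y_a$ is periodic by the first claim. The only periodic $d$-adic angle is $0$, which is fixed and is not an endpoint by \eqref{Eq:Safe}.
\end{proof}

\begin{lemma}[Existence of a docked configuration]\label{Lem:Start}
There exists a docked configuration.
\end{lemma}

\begin{proof}
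Choose $\theta^0\in\Omega$ so that all $\theta^0_k$ are $d$-adic of the same order $q\ge2$. Then all endpoints of $\theta^0$ have order $q$, so no angle $\sigma^s(\theta^0_k)$ with $s\ge1$ is an endpoint of $\theta^0$.

Let $M>q$ be large and put $\eps:=d^{-M}$ and $\theta_{d-1}:=\theta^0_{d-1}$. We treat each polygon separately and drop the index $a$. Define
\[
\theta_{\kappa(j)}:=\theta^0_{\kappa(j)}+\eps\,\theta_{\kappa(j+1)}\qquad\text{for }j=N-2,\dots,1 .
\]
Over all polygons this defines every coordinate of $\theta$ exactly once, and $\theta\to\theta^0$ as $M\to\infty$. Put $\rho_r:=0$ for $r\le0$ and $\rho_r:=\frac1d+\eps\rho_{r-1}$ for $r\ge1$, and set
\[
x_i:=\theta_{\kappa(1)}+\rho_{i-1},\qquad t_j:=(j-1)M .
\]
We claim that $\sigma^{t_j}(x_i)=\theta_{\kappa(j)}+\rho_{i-j}$ for all $i$ and $j$. This is clear for $j=1$. If it holds for some $j\le N-2$, then
\begin{equation}\label{Eq:Start}
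\sigma^{t_j+s}(x_i)=\sigma^s(\theta^0_{\kappa(j)})+d^{s-M}\bigl(\theta_{\kappa(j+1)}+\rho_{i-j-1}\bigr)\qquad(1\le s\le M),
\end{equation}
and the case $s=M$ is the claim for $j+1$.

The claim gives (C1). It also gives (C2) for large $M$, because at time $t_j$ the vertices with $i\ge j+2$ lie just to the right of $A_{\kappa(j)}$.

For (C3) we use \eqref{Eq:Start}. If $1\le s<q$, all vertices are close to $\sigma^s(\theta^0_{\kappa(j)})$, which is not an endpoint of $\theta^0$. If $q\le s<M$, they lie in $d^{s-M}H^+$, where $H^+$ is an interval obtained by enlarging $H$ by $O(\eps)$. For large $M$ we still have $d^{-1}H^+\subset\inter A_1$, and hence $d^{s-M}H^+\subset\inter A_1$. Finally, the last side of each polygon collapses last.
\end{proof}

\section{Wandering polygons}\label{Sec:Wandering}

\subsection{An affine deformation}

Consider an $a$-adapted configuration. Let $j$ be the side of the $a$-th polygon with the \emph{smallest} collapse time, and write $n:=n_a$. Given small real numbers $\alpha,\beta,\gamma$, we add the following displacements to the coordinates. For the $a$-th polygon and its chords,
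\begin{equation}\label{Eq:Def1}
\delta x^a_i:=\begin{cases}d^{-n}\alpha&\text{if }i\le j,\\ d^{-n}\beta&\text{if }i>j,\end{cases}
\qquad
\delta\theta_{\kappa_a(l)}:=\begin{cases}d^{\,t^a_l}\,\delta x^a_l&\text{if }l\ne j,\\ d^{\,t^a_j-n}\gamma&\text{if }l=j.\end{cases}
\end{equation}
This defines $\delta\theta_{d-1}$ in particular. For $b\ne a$, we then set
\begin{equation}\label{Eq:Def2}
\delta x^b_i:=d^{-t^b_{N_b-1}}\,\delta\theta_{d-1}\quad\text{for all }i,
\qquad
\delta\theta_{\kappa_b(l)}:=d^{\,t^b_l}\,\delta x^b_l\quad\text{for }l\le N_b-2 .
\end{equation}
Only one chord is shared, so every coordinate receives exactly one displacement.

This deformation preserves the equations (C1) for all sides, except possibly for the $j$-th side of the $a$-th polygon. If $\alpha=\beta=\gamma$, then it preserves these last two equations as well. This gives our first move.

\begin{lemma}[Sliding the terminal point]\label{Lem:Slide}
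For every sufficiently small $\eta\in\R$, the deformation with $\alpha=\beta=\gamma=\eta$ is an $a$-adapted configuration with the same schedule, and the terminal point of its $a$-th polygon is $y_a+\eta$. \qed
\end{lemma}

The second move is the main step of the construction.

\begin{lemma}[Postponing one collapse]\label{Lem:Postpone}
Consider an $a$-adapted configuration, with $j$ as above, and let $T\ge n_a$. Arbitrarily close to it there is an $a$-adapted configuration whose schedule is obtained by replacing $t^a_j$ by an integer larger than $T$.
\end{lemma}

\begin{proof}
We drop the index $a$, and put $k:=\kappa(j)$. By Lemma~\ref{Lem:Slide} we may assume that the terminal point $y$ is $d$-adic, say of order $q$.

\smallskip
\textit{Step 1: the deformation.} For a large integer $M>q$, let $\theta'_k$ be the solution of the linear equation $\theta'_k=\theta_k+d^{\,t_j-n}\gamma$, where
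\[
\alpha:=d^{-M}\theta'_k,\qquad \beta:=d^{-M}\bigl(\theta'_k+\tfrac1d\bigr),\qquad \gamma:=\tfrac12(\alpha+\beta).
\]
Then $\alpha<\gamma<\beta$, and all three numbers tend to $0$ as $M\to\infty$. Apply \eqref{Eq:Def1} and \eqref{Eq:Def2}, and mark the new objects with a prime. This agrees with the notation $\theta'_k$.

We claim that for large $M$ the new configuration collapses when $t_j$ is replaced by $n+M$. The other polygons keep their equations and their open conditions, and they remain docked. So we only have to follow the $a$-th polygon.

\smallskip
\textit{Step 2: times $t<n$.} If $t$ was not a collapse time, then (C3) persists by openness.

Let $t=t_j$. This was the first collapse time, so all vertices other than $x_j$ and $x_{j+1}$ were in $C$ at this time, and they stay there. For the remaining two vertices,
\[
\sigma^t(x'_j)=\theta'_k-d^{\,t-n}(\gamma-\alpha),\qquad
\sigma^t(x'_{j+1})=\theta'_k+\tfrac1d+d^{\,t-n}(\beta-\gamma).
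\]
Both points lie just outside $A'_k$, hence in $C'$. So (C3) holds at time $t_j$.

Let $t=t_l$ with $l\ne j$. We know that (C1) holds. To check (C2), take a vertex $x_i$ that is joined neither to $x_l$ nor to $x_{l+1}$ at time $t$ in the new schedule. If the same was true in the old schedule, we use openness. Otherwise $x_i$ was joined to one of them across the $j$-th side, and there are two cases:
\begin{align*}
i\le j<l:&\qquad \sigma^t(x'_i)=\theta'_{\kappa(l)}-d^{\,t-n}(\beta-\alpha),\\
l<j<i:&\qquad \sigma^t(x'_i)=\theta'_{\kappa(l)}+\tfrac1d+d^{\,t-n}(\beta-\alpha).
\end{align*}
In both cases the point lies just outside $A'_{\kappa(l)}$, hence in $C'$.

\smallskip
\textit{Step 3: times $t=n+s$ with $0\le s\le M$.} Consider the arc
\[
\sigma^s(y)+[d^s\alpha,d^s\beta]=\sigma^s(y)+d^{\,s-M}A'_k .
\]
At time $n+s$ the vertices with $i\le j$ are at its left end, and the others are at its right end.

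For $s<q$, the arc tends to $\sigma^s(y)$ as $M\to\infty$. This angle is not an endpoint by Lemma~\ref{Lem:Terminal}, so (C3) holds. For $q\le s<M$, the arc equals $d^{\,s-M}A'_k$, which lies in $\inter A'_1$ by \eqref{Eq:Safe}. For $s=M$ the arc is $A'_k$. This gives (C1) at time $n+M$, and (C2) is vacuous at that time.
\end{proof}

\begin{remark}
The proof uses that the sides of a polygon collapse on different chords: this is why $\gamma$ can be chosen independently of $\alpha$ and $\beta$. For $d=2$ there is only one chord, in agreement with Thurston's theorem.
\end{remark}

\begin{corollary}[Postponing all collapses of a polygon]\label{Cor:Round}
Given a docked configuration, an index $a$ and a number $T$, there is an arbitrarily close docked configuration in which all collapse times of the $a$-th polygon exceed $T$, while all other collapse times are unchanged.
\end{corollary}

\begin{proof}
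Apply Lemma~\ref{Lem:Postpone} $N_a-1$ times. Each application moves the earliest collapse of the $a$-th polygon to the last place. In the end every collapse has been postponed and the original order is restored, so the polygon is docked again.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}[Wandering polygons]\label{Prop:Wander}
There is a configuration $(\theta,x)$ with the following properties:
\begin{enumerate}
\item[(W1)] for every $a$ and every $t\ge0$, the points $\sigma^t(x^a_1),\dots,\sigma^t(x^a_{N_a})$ lie in one cell;
\item[(W2)] every $\theta_k$ and every $x^a_1$ has a dense orbit in $\T$;
\item[(W3)] for all $a\ne b$ and $s,t\ge0$ there is an $r\ge0$ such that $\sigma^{s+r}(x^a_1)$ and $\sigma^{t+r}(x^b_1)$ lie in different cells.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\X_0$ be the closure in $\X$ of the set of docked configurations. It is locally compact, and it is non-empty by Lemma~\ref{Lem:Start}. We write (W1)--(W3) as countably many open conditions. By Baire's theorem, it suffices to show that each condition can be achieved by an arbitrarily small perturbation of a given docked configuration, among docked configurations.

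For fixed $a$ and $t$, the condition in (W1) is open. By (C3), it holds once all collapse times of the $a$-th polygon exceed $t$. This is arranged by Corollary~\ref{Cor:Round}.

For (W2), fix an arc $I$ from a countable basis of open arcs. The condition that the orbits of all $\theta_k$ and all $x^a_1$ meet $I$ is open. In a docked configuration all these orbits pass through the common terminal point $y=\sigma(\theta_{d-1})$. By Lemma~\ref{Lem:Slide} we can move $y$ to a nearby angle whose orbit meets $I$.

For fixed $a,b,s,t$, the condition in (W3) is open. Applying Corollary~\ref{Cor:Round} first to $b$ and then to $a$, we obtain $n_a-s>n_b-t>0$. Slide the common terminal point $y$ to a $d$-adic angle of order $q\ge1$, and put $r:=n_a-s+q-1$. Then
\[
\sigma^{s+r}(x^a_1)=\sigma^{q-1}(y)\ne0,\qquad \sigma^{t+r}(x^b_1)=\sigma^{t+r-n_b}(y)=0,
\]
because $t+r-n_b\ge q$. Neither angle is an endpoint, by Lemma~\ref{Lem:Terminal}. They are distinct and have the same image, so they lie in different cells.
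\end{proof}

\section{Proof of maximal wandering (Theorem~\ref{Thm:A})}\label{Sec:ProofA}

\subsection{Realization and triviality of fibers}

Let $\theta\in\Omega$. If the orbit of an angle avoids the endpoints, its \emph{itinerary} is the sequence of cells that the orbit visits. Every angle also has two one-sided itineraries, defined by approaching it from the left and from the right. The portrait has \emph{aperiodic kneading} if no one-sided itinerary of an endpoint is periodic.

Let $g$ be a polynomial with connected Julia set and only repelling cycles. The \emph{fiber} of $z\in J(g)$ is the set of points of $J(g)$ that cannot be separated from $z$ by removing finitely many preperiodic points from $J(g)$. It is \emph{trivial} if it equals $\{z\}$.

We use two known results. The first combines \cite[Theorem~1]{KiC} with the description of fibers in \cite{KiR}; see also the account in \cite{BCO}.

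\begin{theorem}[Realization of critical portraits; Kiwi]\label{Thm:Kiwi}
Suppose that the portrait of $\theta\in\Omega$ has aperiodic kneading. Then there exist
\begin{itemize}
\item a monic polynomial $g$ of degree $d$ with connected Julia set and only repelling cycles,
\item a closed equivalence relation $\sim$ on $\T$ whose classes are finite, pairwise unlinked, and mapped onto classes by $\sigma$, and
\item a continuous surjection $\pi\colon J(g)\to\T/{\sim}$
\end{itemize}
with the following properties:
\begin{enumerate}
\item angles with the same itinerary are equivalent, and so are the two endpoints of each chord;
\item $\pi$ semiconjugates $g$ to the map induced by $\sigma$, and it sends the impression of $R_t$ to the class of $t$;
\item the point preimages of $\pi$ are the fibers of $J(g)$, and preperiodic points have trivial fibers. \qed
\end{enumerate}
\end{theorem}

The second result is the polynomial case of the rigidity theorem for complex box mappings \cite{KvS}; see \cite{CDKvS} for a detailed exposition, and \cite[Theorem~C]{DS} for the general alternative between triviality of fibers and renormalization.

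\begin{theorem}[Triviality of fibers; Kozlovski--van Strien]\label{Thm:KvS}
If a polynomial with connected Julia set is non-renormalizable and has only repelling cycles, then all its fibers are trivial and its Julia set is locally connected. \qed
\end{theorem}

\subsection{Proof of Theorem~\ref{Thm:A}}

Let $(\theta,x)$ be given by Proposition~\ref{Prop:Wander}.

\smallskip
\textit{Step 1: the polynomial.} By (W2), the orbit of each endpoint visits $C$ infinitely often. It also comes arbitrarily close to the fixed angle $0\in\inter A_1$, so it stays in $\inter A_1$ for arbitrarily long times. Hence the kneading is aperiodic. Let $g$, $\sim$ and $\pi$ be given by Theorem~\ref{Thm:Kiwi}. All cycles of $g$ are repelling, so $K(g)=J(g)$.

\smallskip
\textit{Step 2: $g$ is non-renormalizable.} Let $L$ be the connected filled Julia set of a polynomial-like restriction of $g^p$ of degree at least $2$, and put $L_j:=g^j(L)$. We show that $L=J(g)$.

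The set $L$ contains two distinct preperiodic points with the same image under $g^p$. So some $L_j$ contains distinct preperiodic points $w,w'$ with $g(w)=g(w')$. Their fibers are trivial, so $\pi(w)$ and $\pi(w')$ are distinct classes with the same image. Choose angles $t\in\pi(w)$ and $t'\in\pi(w')$ with $\sigma(t)=\sigma(t')$.

These two angles do not lie in a common cell. Hence there is a chord that contains one of them or separates them. Let $Y$ be the class that contains this chord. Since classes are unlinked, the two closed arcs bounded by the chord project to closed subsets of $\T/{\sim}$ that meet only in $Y$. So $Y$ equals one of $\pi(w),\pi(w')$ or separates them. As $\pi(L_j)$ is connected, it contains $Y$.

The orbit of $Y$ is dense by (W2). Therefore the compact invariant set $\pi(L_0\cup\dots\cup L_{p-1})$ is all of $\T/{\sim}$. Periodic points have trivial fibers, so they all belong to $L_0\cup\dots\cup L_{p-1}$, and this union is $J(g)$. Thus some $L_j$ contains a non-empty relatively open subset of $J(g)$. A forward image of this subset covers $J(g)$. Hence some $L_i$ equals $J(g)$, and so does $L$.

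\smallskip
\textit{Step 3: the polygons become points.} By Theorem~\ref{Thm:KvS}, the map $\pi$ is a homeomorphism and $J(g)$ is locally connected. Since $J(g)=K(g)$, it is a dendrite. Every ray lands, and two rays land together exactly when their angles are equivalent.

By (W1), the vertices of the $a$-th polygon have the same itinerary, so their rays land at a common point $z'_a$. By (W2), the orbit of $z'_a$ is dense in $J(g)$. In particular it is infinite, so it passes through each critical point at most once. Choose $s_a$ so that the orbit of $z_a:=g^{s_a}(z'_a)$ contains no critical point. The angles $\sigma^{s_a}(x^a_i)$ are distinct, by (W1) and the injectivity of $\sigma$ on cells. So $z_a$ is a wandering branch point with $\val(z_a)\ge N_a$.

\smallskip
\textit{Step 4: grand orbits and valences.} Suppose that $g^s(z'_a)=g^t(z'_b)$ with $a\ne b$. Increasing $s$ and $t$ by the same amount, we may assume that $s\ge s_a$. For $r\ge0$, let $Y_r$ be the class of angles whose rays land at $g^{s+r}(z'_a)$.

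If $Y_r$ contained an endpoint, it would contain both endpoints of a chord. Then two rays with the same image would land at $g^{s+r}(z'_a)$, which is impossible because this point is not critical. So $Y_r$ is disjoint from all chords and unlinked with them, and hence it lies in one cell. But $Y_r$ contains both $\sigma^{s+r}(x^a_1)$ and $\sigma^{t+r}(x^b_1)$. This holds for every $r$, contradicting (W3). Thus the $z_a$ have distinct grand orbits.

Finally, $\sum_a(N_a-2)=d-2$. So \eqref{Eq:FS} forces $\val(z_a)=N_a$ for all $a$, and it excludes wandering branch points in any further grand orbit. \qed

\section{Proof of sharpness (Theorem~\ref{Thm:B})}\label{Sec:ProofB}

We will embed a polynomial from Theorem~\ref{Thm:A} into a polynomial of higher degree. We need a polynomial to tune, and we need to see that the branch points keep their rays.

\subsection{A primitive polynomial}

A postcritically finite hyperbolic polynomial is \emph{primitive} if its bounded Fatou components have pairwise disjoint closures.

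\begin{lemma}[Primitive polynomials with prescribed critical cycles]\label{Lem:Primitive}
For all $d_0\ge2$ and $n\ge1$ there is a primitive polynomial $f_0$ of degree $d_0+n$ whose critical points $c_0,\dots,c_n$ are periodic, lie in distinct cycles, and have local degrees $d_0,2,\dots,2$.
\end{lemma}

\begin{proof}
Let $\tau$ be the tent map whose slope is the golden ratio. Its turning point $c_0$ has period $3$. We restrict $\tau$ to the interval $I$ spanned by this cycle. Then $c_0$ cuts $I$ into intervals $I_1$ and $I_2$, where $\tau\colon I_1\to I_2$ is increasing and $\tau\colon I_2\to I$ is decreasing. For odd $k$, the word $I_1I_2^k$ defines a cycle of period $k+1$ whose return map reverses orientation. Select $n$ of these cycles, and one point $c_i$ in each.

View $I$ as a tree whose vertices are the points of these $n+1$ cycles. Assign the local degree $\delta(c_0)=d_0$, $\delta(c_i)=2$ for $i\ge1$, and $\delta=1$ at all other vertices. At each interior vertex $v$ we define an angle $\angle(v)\in\T\sm\{0\}$ from the left edge to the right edge. Put $\angle(c_0)=1/d_0$, which is compatible with the fold at $c_0$; the other two points of this cycle are the ends of $I$. For $i\ge1$ put $\angle(c_i)=1/3$, and continue along the cycle by
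\[
\angle(\tau(v))=\pm\,\delta(v)\,\angle(v),
\]
where the sign is that of $\tau'(v)$. This closes up because $-2/3=1/3$ in $\T$.

We obtain an abstract Hubbard tree in which every vertex belongs to a critical cycle. So the expansion condition, which concerns only edges between Julia vertices, is vacuous. By Poirier's theorem that every expanding abstract Hubbard tree is realized \cite{Po}, this is the Hubbard tree of a polynomial $f_0$ of degree $1+(d_0-1)+n$.

Suppose that two distinct bounded Fatou components of $f_0$ touch. All bounded Fatou components are Jordan domains, and $f_0$ is locally injective on $J(f_0)$, so the images of the two components are again distinct and touch. Eventually both components are periodic. From then on their centers are vertices joined by two internal rays, so they are the ends of an edge. Hence there is an edge all of whose images under $\tau$ are edges. This is impossible because $\tau$ expands lengths.
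\end{proof}

\subsection{Rays to an embedded dendrite}

Let $f_0$ be as in Lemma~\ref{Lem:Primitive}, normalized to be monic, and let $p_i$ be the period of $c_i$. By a \emph{pair} we mean two rational angles whose rays land together for $f_0$. We use the theory of straightening of Inou and Kiwi \cite{IK}, together with the surjectivity theorem of Shen and Wang \cite{SW}, in the following form.

\begin{theorem}[Primitive tuning]\label{Thm:Tuning}
Let $g_0,\dots,g_n$ be polynomials of degrees $d_0,2,\dots,2$ with connected Julia sets. Then there is a monic polynomial $f$ of degree $d_0+n$ with connected Julia set such that:
\begin{enumerate}
\item the two rays of every pair land together for $f$;
\item for each $i$, the map $f^{p_i}$ has a polynomial-like restriction hybrid equivalent to $g_i$, with filled Julia set $L_i$;
\item $L_i$ is the intersection of $K(f)$ with all closed sectors that are bounded by the rays of a pair and that, for $f_0$, contain $c_i$;
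\item the sets $f^j(L_i)$ with $0\le i\le n$ and $0\le j<p_i$ are pairwise disjoint. \qed
\end{enumerate}
\end{theorem}

The next lemma follows the pattern of \cite{LP,Le}. We include the proof, which is short in our setting.

\begin{lemma}[Branch points keep their rays]\label{Lem:Rays}
In Theorem~\ref{Thm:Tuning}, suppose that $K(g_0)$ is locally connected. If $N$ rays of $g_0$ land at a point, then at least $N$ rays of $f$ land at the corresponding point of $L_0$.
\end{lemma}

\begin{proof}
Write $L:=L_0$, $p:=p_0$ and $D:=(d_0+n)^p$. Let $F\colon U'\to U$ be the polynomial-like restriction of $f^p$ with filled Julia set $L$.

\smallskip
\textit{Step 1: an invariant family of rays.} Let $\Gamma\subset\T$ be the compact set of angles whose rays lie in all the closed sectors that define $L$. This set depends only on $f_0$. For $f_0$, it consists of the rays that land on the boundary of the Fatou component $W\ni c_0$ and are adjacent to $W$. The map $f_0^p$ sends $\partial W$ to itself with degree $d_0$ and is a local homeomorphism near $\partial W$. Hence $\Gamma$ is invariant under multiplication by $D$, and every angle in $\Gamma$ has $d_0$ preimages in $\Gamma$.

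Now consider points on the $f$-rays with angles in $\Gamma$. As their potentials tend to $0$, they can accumulate only on $L$, by Theorem~\ref{Thm:Tuning}~(3). So for every neighborhood of $L$ there is an $\eps>0$ such that the parts of all these rays below potential $\eps$ lie in that neighborhood.

\smallskip
\textit{Step 2: landing in the external coordinate.} Let $\phi$ be a Riemann map from the exterior of the unit disk to $\C\sm L$. The external map $h:=\phi^{-1}\circ F\circ\phi$ extends to an expanding analytic covering of the unit circle of degree $d_0$ \cite{DH}. After shrinking $U$ and $U'$, we may assume that $h$ expands a smooth metric by a factor $\mu>1$ on $\phi^{-1}(U'\sm L)$. Choose $\eps$ as in Step~1 for the neighborhood $U'$.

For $t\in\Gamma$, the segment of $R_t$ between the potentials $\eps D^{-k-1}$ and $\eps D^{-k}$ is mapped by $F^k$ onto the segment of $R_{D^kt}$ between $\eps/D$ and $\eps$. The latter segments form a compact family in $U'\sm L$. So the image of the former segment under $\phi^{-1}$ has length $O(\mu^{-k})$, uniformly in $t$. Therefore $\phi^{-1}(R_t)$ lands at a point $\xi(t)$ of the unit circle, and $\xi\colon\Gamma\to\partial\mathbb D$ is continuous.

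\smallskip
\textit{Step 3: every point of the circle is reached.} Let $t\in\Gamma$. The $d_0$ preimages of $t$ in $\Gamma$ give $d_0$ disjoint lifts under $F$ of the tail of $R_t$. Since $F$ has degree $d_0$, there are no other lifts. Hence $h^{-1}(\xi(t))\subset\xi(\Gamma)$. Backward orbits of $h$ are dense and $\xi(\Gamma)$ is compact, so $\xi$ is surjective.

The set $L$ is homeomorphic to $K(g_0)$, so $\phi$ extends continuously to the circle. For $z\in\partial L$, the number of points in $\phi^{-1}(z)$ equals the number of components of $L\sm\{z\}$; see \cite[Theorem~6.6]{McM}. The same holds for $K(g_0)$. So at the point $z$ in the statement there are at least $N$ points in $\phi^{-1}(z)$. Each of them equals $\xi(t)$ for some $t\in\Gamma$, and then $R_t$ lands at $z$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:B}}

The implication from (1) to (2) is \eqref{Eq:FS}. Conversely, assume (2) and put
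\[
d_0:=2+\sum_a(N_a-2).
\]
Then $d_0+n\le d$. By adding multipliers equal to $0$ to the list, we may assume that $d_0+n=d$. Let $g_0$ be the polynomial of degree $d_0$ given by Theorem~\ref{Thm:A}. If $n=0$, then $g_0$ is the required polynomial.

Otherwise put $g_i(z):=\lambda_iz+z^2$ for $1\le i\le n$. These polynomials have connected Julia sets. Let $f$ be the polynomial of degree $d$ given by Lemma~\ref{Lem:Primitive} and Theorem~\ref{Thm:Tuning}.

Hybrid equivalence preserves the multipliers of non-repelling cycles; for indifferent cycles this follows from \cite{Na}. So $L_i$ contains a point of period $p_i$ and multiplier $\lambda_i$. The resulting $n$ cycles are distinct by Theorem~\ref{Thm:Tuning}~(4).

Let $w_1,\dots,w_m\in L_0$ correspond to the wandering branch points $z_1,\dots,z_m$ of $g_0$. Their orbits under $f^{p_0}$ are infinite and contain no critical point of $f^{p_0}$. By the chain rule, their orbits under $f$ contain no critical point of $f$. If $f^s(w_a)=f^t(w_b)$, then $s\equiv t \pmod{p_0}$ by Theorem~\ref{Thm:Tuning}~(4). In that case $z_a$ and $z_b$ have the same grand orbit under $g_0$, so $a=b$.

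By Lemma~\ref{Lem:Rays}, we have $\val(w_a)\ge N_a$ for all $a$. Since $n+1+\sum_a(N_a-2)=d-1$, inequality \eqref{Eq:FS} forces $\val(w_a)=N_a$. \qed

\end{document}
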